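\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Mis}{\textsc{Mismatch}\xspace}
\newcommand{\MEC}{\textsc{Mismatch with Error Correcting}\xspace}

\begin{document}
\title{Streaming $k$-mismatch with error correcting in $\Oh(k\log_k m)$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the streaming $k$-\MEC problem one must find every substring of a text within Hamming distance $k$ of a pattern of length $m$, and list its mismatches. The best known algorithm, by Clifford, Kociumaka, and Porat (SODA 2019), stores $\Oh(k\log\frac mk)$ words. We reduce the space to $\Oh(k\log m/\log k)$ words and keep their running time up to polylogarithmic factors. For $k\ge m^{\varepsilon}$ this is $\Oh(k)$ words. A slower variant shows that for $m^\varepsilon\le k\le m/2$ the space complexity over an alphabet of size $\sigma$ is $\Theta(k\log\frac{\sigma m}{k})$ bits. We also prove that linear sketching cannot remove the remaining factor: for $\log^2m\le k\le m/2$, the bound of $k\log m/\log k$ words is optimal among algorithms whose memory is, on generic symbols, a function of constant degree.
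\end{abstract}

\section{Introduction}\label{sec:intro}
We study how much memory is needed to search a stream for approximate copies of a pattern. A pattern $P$ of length $m$ is preprocessed, and then a text $T$ is read from left to right. In the $k$-\Mis problem we must decide after each symbol whether the last $m$ symbols are within Hamming distance $k$ of $P$. In the $k$-\MEC problem, introduced by Radoszewski and Starikovskaya~\cite{RS}, a positive answer must come with the positions of the mismatches and the differences of the symbols there.

The area began with the work of Porat and Porat~\cite{PP}, who solved exact matching in $\Oh(\log m)$ words and $k$-\Mis in $\tO(k^3)$ words. (The notation $\tO$ hides factors polylogarithmic in $m$.) The latter bound was lowered to $\tO(k^2)$ by Clifford et al.~\cite{CFPSS}, and Radoszewski and Starikovskaya~\cite{RS} achieved $\tO(k^2)$ with error correcting. Golan, Kopelowitz, and Porat~\cite{GKP} solved $k$-\Mis in $\tO(k)$ words. The smallest space bound so far, with or without error correcting, is the $\Oh(k\log\frac mk)$ words of Clifford, Kociumaka, and Porat~\cite{CKP}. Later work improved the total running time~\cite{GKKP} and treated approximate distances~\cite{CGKKP}.

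Over an alphabet of size $\sigma$, a single answer already carries $\Omega(k\log\frac{\sigma m}{k})$ bits when $k\le m/2$, and this is a lower bound on the space~\cite{CKP}. The logarithmic gap between the two bounds comes from the scheme of Porat and Porat. It searches for prefixes of $P$ whose lengths double, and in~\cite{CKP} each prefix costs $\Theta(k)$ words. Our main contribution is a way to multiply the length of the prefix by $\sqrt k$ at the same cost.

\begin{theorem}\label{th:main}
For $2\le k\le m$, there is a streaming algorithm for $k$-\MEC that uses $\Oh(k\log m/\log k)$ words of space and $\tO(\sqrt k)$ worst-case time per arrival, plus $\Oh(k)$ time to list the mismatches of an occurrence. It errs with probability $1/\poly(m)$.
\end{theorem}

The space is smaller than that of~\cite{CKP} by a factor of order $\min\{\log k,\log\frac mk\}$; see Table~\ref{tab}. We do not optimise the polylogarithmic factors in the time. Like most earlier algorithms, but unlike that of~\cite{CKP}, ours preprocesses the pattern offline.

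\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Algorithm & Space (words) & Time per symbol & \textsc{Err.\ Corr.}\\\hline\hline
Porat and Porat~\cite{PP} & $\tO(k^3)$ & $\tO(k^2)$ & No\\\hline
Clifford et al.~\cite{CFPSS} & $\tO(k^2)$ & $\tO(\sqrt k)$ & No\\\hline
Radoszewski and Starikovskaya~\cite{RS} & $\Oh(k^2\log^{10}m/\log\log m)$ & $\tO(k)$ & Yes\\\hline
Clifford, Kociumaka, and Porat~\cite{CKP} & $\Oh(k\log\frac mk)$ & $\tO(\sqrt k)$ & Yes\\\hline
This paper & $\Oh(k\log m/\log k)$ & $\tO(\sqrt k)$ & Yes\\\hline
\end{tabular}
\caption{Streaming algorithms for $k$-\Mis. In the last two rows, listing the mismatches takes $\Oh(k)$ further time.}\label{tab}
\end{table}

If we change the sketch, the same algorithm determines the space complexity in bits for all polynomially large $k$, even over a binary alphabet.

\begin{theorem}\label{th:bits}
If the running time is not restricted, then for $2\le k\le m$ the $k$-\MEC problem can be solved with error probability $1/\poly(m)$ in $\Oh(k\log\frac{\sigma m}{k}\cdot\frac{\log m}{\log k})$ bits. Hence, for every fixed $\varepsilon>0$ and $m^\varepsilon\le k\le m/2$, its space complexity is $\Theta(k\log\frac{\sigma m}{k})$ bits.
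\end{theorem}

One would hope for $\Oh(k)$ words for smaller $k$ as well. Our last result rules this out for linear sketches and, more generally, for \emph{algorithms of constant degree}. Such an algorithm may branch, but when some text symbols are chosen at random, its memory must usually agree with a polynomial map of constant degree in those symbols (Definition~\ref{def:degree}).

\begin{theorem}\label{th:lb}
Fix a constant $d$ and a sufficiently large constant $c$. Let $1\le k\le m/2$, and let the alphabet be a prime field $\F_q$ with $q=\Theta(m^c)$. Every algorithm of degree $d$ that solves $k$-\MEC with error probability at most $1/3$ uses $\Omega(k\log m/\log(k\log m))$ words. For $k\ge\log^2m$ this bound is $\Omega(k\log m/\log k)$, and it is attained by an algorithm of degree $1$.
\end{theorem}

We do not know whether this lower bound holds for unrestricted algorithms.

\paragraph{Model of computation}
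We use a word RAM with $\Theta(\log m)$-bit words. Symbols are integers in $[0,\sigma)$, where $2\le\sigma\le\poly(m)$. As in~\cite{RS}, we charge for the memory used after the preprocessing; this includes the random seeds. The preprocessing for Theorem~\ref{th:main} takes polynomial time. Error probabilities refer to one arrival. We assume that $|T|\le 2m$, since for a longer text we can start a new copy of the algorithm every $m$ arrivals and stop it after $2m$ arrivals. We report differences of symbols. A second run on the squared symbols yields the symbols themselves, as in~\cite{CKP}, because $a-b\ne0$ and $a^2-b^2$ determine $a$ and $b$.

\section{$k$-Mismatch with Error Correcting}\label{sec:alg}

\subsection{Proof of Theorem~\ref{th:main}}
Positions are numbered from $0$, and $X[a,b)=X[a]\ldots X[b-1]$. We write $P_j=P[0,j)$ and denote the Hamming distance by $\HD$. A position $s$ is an \emph{occurrence} of $P_j$ if $\HD(T[s,s+j),P_j)\le k$. \emph{Time $t$} is the moment when $T[0,t)$ has been read, and \emph{step $t$} is the computation performed then. A \emph{matcher} for $P_j$ reports each occurrence $s$ of $P_j$, with its mismatches, at time $s+j$. An integer $p\ge1$ is a \emph{$d$-period} of $X$ if $X[i]\ne X[i+p]$ for at most $d$ indices $0\le i<|X|-p$.

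Put $B=\lceil\sqrt k\rceil$. The algorithm is a chain of \emph{stages}. A stage turns a matcher for $P_\ell$ into a matcher for $P_L$, where $\ell<L\le B\ell$, using $\Oh(k)$ words. Let $y$ be the smallest length in $(\ell,L]$ such that $P_y$ has no $4k$-period in $[1,\ell]$, and let $y=L$ if there is no such length. In both cases $P_{y-1}$ has a $4k$-period in $[1,\ell]$, which is a $(4k+1)$-period of $P_y$. We use this period to pass from $P_\ell$ to $P_y$ (Section~\ref{sec:periodic}).

If $y<L$, we then pass from $P_y$ to $P_L$. Here at most $B$ occurrences of $P_y$ await verification at a time. Verifying one of them requires a $\Theta(k)$-word sketch of the text before it, and we can afford only $\Oh(1)$ such sketches. We therefore discard the sketches and \emph{recompute them from text that arrives later}. This is possible because overlapping occurrences force the text to repeat itself approximately. Section~\ref{sec:list} shows how to guarantee the repetitions, and Section~\ref{sec:recover} shows that two of them always suffice.

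\subsubsection{Preliminaries}

\paragraph{Polynomials and sketches}
Let $q=\poly(m)$ be a sufficiently large prime, $q>2\sigma$. By a polynomial we mean an element $V=\sum_iV_ix^i$ of $\F_q[x,x^{-1}]$ with all exponents of absolute value $\Oh(m)$. We write $|V|$ for its number of non-zero terms, and $V_{<a}$ and $V_{\ge a}$ for the sums of its terms with exponents $<a$ and $\ge a$. Define
\[
\Phi_t=\sum_{i<t}T[i]x^i,\qquad \Psi_j=\sum_{i<j}P[i]x^i .
\]
The mismatches between $T[s,s+j)$ and $P_j$ are the terms of the \emph{error polynomial} $E=x^{-s}(\Phi_{s+j}-\Phi_s)-\Psi_j$. For $0\le i\le j$ we have
\begin{equation}\label{eq:report}
\Phi_s=\Phi_{s+j}-x^s(\Psi_j+E),\qquad \Phi_{s+i}=\Phi_s+x^s(\Psi_i+E_{<i}).
\end{equation}

Put $K=600k$ and choose $r\in\F_q\setminus\{0\}$ at random. The \emph{sketch} $\sk(V)$ consists of the power sums $\mu_j=\sum_iV_i\,i^j$ for $0\le j\le 2K$ and the Karp--Rabin fingerprint $V(r)$~\cite{KR}. This is the linear part of the sketch of~\cite{CKP}, which builds on~\cite{CEPR}.

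\begin{lemma}\label{lem:sketch}
Each of the following \emph{sketch operations} takes $\tO(k)$ time and $\Oh(k)$ words, and is correct with probability $1-1/\poly(m)$.
\begin{enumerate}[(i)]
\item Compute $\sk(V)$ from a list of the terms of $V$, where $|V|=\Oh(k)$.
\item \emph{Decode} $\sk(V)$: list the terms of $V$ if $|V|\le K$, and declare failure otherwise.
\item Compute $\sk(U\pm V)$ or $\sk(UV)$ from $\sk(U)$ and $\sk(V)$.
\item Compute $\sk(V)$ from a list of the terms of $S=(1-x^{-p})V$, where $|S|=\Oh(k)$ and $1\le p\le m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Operations (i) and (ii) are the computation and decoding of Reed--Solomon syndromes, implemented within these bounds in~\cite[Section~2]{CKP}. The decoder obtains a candidate for $V$ from the power sums and checks it against $V(r)$. For (iii), observe that $\sum_j\mu_j\xi^j/j!$ is the power series $V(\exp\xi)$ modulo $\xi^{2K+1}$, so it suffices to add or multiply truncated series. For (iv), compute $S(\exp\xi)$ modulo $\xi^{2K+2}$ as in (i), and divide it by $1-\exp(-p\xi)$, which is $\xi$ times an invertible series. Finally, $V(r)=S(r)/(1-r^{-p})$ unless $r^p=1$, which holds for at most $p$ values of $r$.
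\end{proof}

We say that the algorithm \emph{knows} $V$ if it has $\sk(V)$. At time $t$ it knows $\Phi_t$, and each stage stores the sketches of the $\Oh(1)$ polynomials $\Psi_j$ that it uses.

\paragraph{Digests}
For rough comparisons we use a much smaller summary, based on the random parities of Kushilevitz, Ostrovsky, and Rabani~\cite{KOR}.

\begin{lemma}\label{lem:digest}
Given a common random seed of $\Oh(\log m)$ words, every string of length at most $m$ has a \emph{digest} of $\Oh(1)$ words, which can be updated in $\tO(1)$ time when a symbol is appended. The digests of two strings of equal length can be compared in $\tO(1)$ time. With probability $1-1/\poly(m)$, the comparison accepts if the distance of the strings is at most $k$ and rejects if it exceeds $128k$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the power of two in $[32k,64k)$. Choose a pairwise independent function $g:[0,m)\to[0,\kappa)$. Choose $f:[0,m)\times[0,\sigma)\to\{0,1\}$ from a small-bias space~\cite{NN}, so that the parity of $f$ on any fixed non-empty set is odd with probability at least $1/4$. Both functions have $\Oh(\log m)$-bit seeds and can be evaluated in $\tO(1)$ time. Assign to $X$ the bit $\bigoplus_{j:g(j)=0}f(j,X[j])$.

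The bits of two strings at distance at most $k$ differ with probability at most $k/\kappa\le1/32$. If the distance exceeds $128k>2\kappa$, then by Chebyshev's inequality some mismatch $j$ has $g(j)=0$ with probability at least $1/2$, and the bits differ with probability at least $1/8$. The digest consists of the length of the string and $\Theta(\log m)$ independent bits of this kind. We accept if at most a $1/16$ fraction of the bits differ, and the Chernoff bound applies.
\end{proof}

From now on we assume that all sketch operations and comparisons are correct. This is justified by a union bound. We only compare substrings of $T$ with substrings of $P$, and there are $\poly(m)$ such pairs. Moreover, up to the first error, the polynomials that we handle do not depend on $r$.

\paragraph{Recovering a sketch from a repetition}
The next lemma is our main tool. Apart from the left end of an approximately periodic fragment, it only needs sketches taken during the \emph{last} period.

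\begin{lemma}\label{lem:recover}
Let $u\le v\le t$ and $1\le p\le m$. Let $u',v'\in[t,t+p)$ be congruent to $u,v$ modulo $p$, respectively. Given the sketches of $\Phi_u,\Phi_t,\Phi_{u'},\Phi_{v'},\Phi_{t+p}$, with $\Oh(1)$ sketch operations and $\tO(k)$ further time we can either compute $\sk(\Phi_v)$ or declare failure. There is no failure if $\HD(T[u,t),T[u+p,t+p))\le K/2$.
\end{lemma}
\begin{proof}
Let $\Delta=\sum_{u\le i<t}(T[i+p]-T[i])x^i$. We know $H=x^{-p}\Phi_{t+p}-\Phi_t$. For $u\le w\le t$,
\[
\Delta_{\ge w}=x^{-p}(\Phi_{t+p}-\Phi_{w+p})-(\Phi_t-\Phi_w),
\quad\text{that is,}\quad
\Phi_w=x^{-p}\Phi_{w+p}-H+\Delta_{\ge w}.
\]
Apply this identity $j=\lceil(t-w)/p\rceil$ times. With $w'=w+jp\in[t,t+p)$ we obtain
\begin{equation}\label{eq:unroll}
\Phi_w=x^{-jp}\Phi_{w'}-\frac{1-x^{-jp}}{1-x^{-p}}\,H+A_w,
\qquad A_w=\sum_{l\ge0}x^{-lp}\Delta_{\ge w+lp}.
\end{equation}
A term $ax^i$ of $\Delta_{\ge w}$ contributes $a(x^i+x^{i-p}+\dots+x^{i_0})$ to $A_w$, where $i_0\in[w,w+p)$ is congruent to $i$. Thus it contributes $a(x^i-x^{i_0-p})$ to $S_w=(1-x^{-p})A_w$. Since $i_0-p<w$, we get $|S_w|\le2|\Delta|$ and $(S_w)_{\ge w}=\Delta_{\ge w}$.

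The fraction in~\eqref{eq:unroll} is known by Lemma~\ref{lem:sketch}(iv). So for $w=u$ we know everything in~\eqref{eq:unroll} except $A_u$, and we can compute the sketches of $A_u$ and $S_u$. We decode $S_u$, which succeeds if $|\Delta|\le K/2$, and read off $\Delta=(S_u)_{\ge u}$. From $\Delta$ we list the terms of $S_v$. Lemma~\ref{lem:sketch}(iv) gives $\sk(A_v)$, and~\eqref{eq:unroll} with $w=v$ gives $\sk(\Phi_v)$.
\end{proof}

\subsubsection{Occurrences of the periodic prefix $P_y$}\label{sec:periodic}
Let $p\le\ell$ be a $(4k+1)$-period of $P_y$. We take differences at distance $p$, as is done in~\cite{CKP} for $p=\Oh(k)$. Our period may be too long to store, so we work on sketches. Define $\Theta_a=\Phi_a-x^{-p}\Phi_{a+p}$. For $a\le b$,
\[
\Theta_b-\Theta_a=\sum_{a\le i<b}(T[i]-T[i+p])x^i .
\]
Let $\delta(a,b)=|\Theta_b-\Theta_a|$. If $s$ is an occurrence of $P_y$, then $\delta(s,s+y-p)\le6k+1$ by the triangle inequality.

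When an occurrence $s$ of $P_\ell$ is reported, we compute $\sk(\Theta_s)$ by~\eqref{eq:report}. We make $s$ an \emph{anchor} if there is no anchor yet, or if $\delta(c,s)>6k+1$ for the latest anchor $c$. The latter is decided by decoding $\Theta_s-\Theta_c$. We keep only the last two anchors $c$, each with $\sk(\Theta_c)$.

At time $t\ge y$, let $s=t-y$ and let $E$ be the error polynomial of $T[s,t)$ against $P_y$. For each kept anchor $c\le s$ we try to decode
\begin{align}
V&=(1-x^{-p})\Phi_t-\Theta_c-x^s\bigl(\Psi_y-x^{-p}(\Psi_y-\Psi_p)\bigr)\label{eq:V}\\
 &=(\Theta_s-\Theta_c)+x^s(E-x^{-p}E_{\ge p}).\notag
\end{align}
The second equality follows from $(1-x^{-p})\Phi_t-\Theta_s=(\Phi_t-\Phi_s)-x^{-p}(\Phi_t-\Phi_{s+p})$. All exponents of $\Theta_s-\Theta_c$ are below $s$. Hence $V_{s+j}=E_j-E_{j+p}$ for $j\ge0$, and $E_j=\sum_{l\ge0}V_{s+j+lp}$. If the decoding succeeds, we sort the terms of $V$ by residue modulo $p$ and by exponent. Within a residue class, $E$ is constant between consecutive terms, so we can compute $|E|$ in $\tO(k)$ time. If $|E|\le k$, we list $E$ and report $s$.

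\begin{lemma}\label{lem:periodic}
This procedure is a matcher for $P_y$ and uses $\Oh(k)$ words.
\end{lemma}
\begin{proof}
Identity~\eqref{eq:V} holds for every text, so all reports are correct. Let $s$ be an occurrence of $P_y$. It is also an occurrence of $P_\ell$. Just after it is reported as such, the latest anchor $c$ satisfies $c\le s$ and $\delta(c,s)\le6k+1$. For this anchor $|V|\le8k+1\le K$, so it is enough to show that $c$ is still kept at time $s+y$. Otherwise two consecutive anchors $c'<c''$, both larger than $s$, are created by that time. Then $c''+p\le c''+\ell\le s+y$, so $\delta(c',c'')\le\delta(s,s+y-p)\le6k+1$. This contradicts the choice of $c''$ as an anchor.
\end{proof}

\subsubsection{The list of candidates}\label{sec:list}
Assume now that $y<L$, so $P_y$ has no $4k$-period in $[1,\ell]$. We call the occurrences of $P_y$ \emph{candidates}. Let
\[
\Pi=\{p\in[1,L-y] : \HD(P[p,p+y),P_y)\le2k\}.
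\]
Two candidates, or two elements of $\Pi$, are more than $\ell$ apart, as otherwise their difference would be a $4k$-period of $P_y$ in $[1,\ell]$. Thus $|\Pi|\le B$, and any $L$ consecutive positions contain at most $B$ candidates. For $p\in\Pi$, let $\lambda(p)$ be the smallest $j\le L$ such that $p$ is not a $130k$-period of $P_j$, or $\infty$ if there is none. Note that $\lambda(p)>p+y$. We store $\Pi$, the values $\lambda(p)$, and the digests of $P[y,j)$ for $j=p+y$ and for finite $j=\lambda(p)$. This takes $\Oh(B)$ words.

We maintain a sorted \emph{list} of candidates. At time $t$ each member $c$ has the digest of $T[c+y,t)$. To \emph{test} $c$ is to compare this digest with that of $P[y,t-c)$. An occurrence of $P_L$ passes all its tests, and a candidate $c$ that passes at time $t$ satisfies
\begin{equation}\label{eq:pass}
\HD(T[c,t),P_{t-c})\le129k .
\end{equation}
In step $t$ we apply the following rules simultaneously to the list as it was at the start of the step.
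\begin{enumerate}[(R1)]
\item Remove $c$ if $t=c+L$.
\item If $s=t-y$ is a candidate, remove every $c$ such that $s-c\notin\Pi$. Test the other members and remove those that fail.
\item For all members $c<s$ with $t=c+\lambda(s-c)$, test $c$. If it passes, remove $s$, and otherwise remove $c$.
\end{enumerate}
After that, if $t-y$ is a candidate, we append it to the list. By (R2), the difference of any two members is in $\Pi$, so (R3) is well defined. Rule (R3) is an approximate form of Vishkin's duels~\cite{Vishkin}. The list takes $\Oh(B)$ words. A step takes $\tO(B)$ time, since in (R3) each $p\in\Pi$ gives only one possible pair, with $c=t-\lambda(p)$.

\begin{lemma}\label{lem:safe}
Rules (R2) and (R3) never remove an occurrence of $P_L$.
\end{lemma}
\begin{proof}
If $c$ in (R2) is an occurrence of $P_L$, then both $P[s-c,s-c+y)$ and $P_y$ are within distance $k$ of $T[s,t)$. Hence $s-c\in\Pi$. In both rules an occurrence passes its test. It remains to consider a candidate $s=c+p$ removed by (R3) because $c$ passes. By~\eqref{eq:pass},
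\[
\HD(T[s,t),P_{t-s})\ge\HD(P[p,t-c),P_{t-s})-\HD(T[s,t),P[p,t-c))>130k-129k,
\]
so $s$ is not an occurrence of $P_L$.
\end{proof}

A member of the list may already be far from the pattern without our knowing it. The next lemma says that this cannot happen while a later member is a true occurrence. It applies even in the step in which the earlier member is removed.

\begin{lemma}\label{lem:cover}
Let $c<s$ be in the list at the start of step $t$, and let $p=s-c$. Then $t+p\le s+L$. If $s$ is an occurrence of $P_L$, then $\HD(T[c,t),T[c+p,t+p))\le K/2$.
\end{lemma}
\begin{proof}
By (R1) we have $t\le c+L$, which is the first claim. The candidate $c$ survived (R2) in step $s+y$, so $p\in\Pi$ and $\HD(T[c,s),P_p)\le129k$. Both candidates were in the list at the start of each of the steps $s+y+1,\dots,t$, and $c+\lambda(p)>s+y$. By (R3), this implies $t\le c+\lambda(p)$. Therefore $\HD(P_{t-s},P[p,t-c))\le130k+1$.

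If $s$ is an occurrence of $P_L$, then $\HD(T[s,t),P_{t-s})\le k$. Adding the three bounds gives $\HD(T[c,t),P_{t-c})\le260k+1$. We also have $\HD(T[s,t+p),P_{t-c})\le k$, and $261k+1\le K/2$.
\end{proof}

\subsubsection{Occurrences of $P_L$}\label{sec:recover}
The smallest member of the list is the \emph{leader}. By Lemma~\ref{lem:safe} and (R1), an occurrence $s$ of $P_L$ becomes the leader before step $s+L$ and is still the leader when that step starts. If we know $\Phi_s$ by then, we can decode its error polynomial $x^{-s}(\Phi_{s+L}-\Phi_s)-\Psi_L$. It remains to obtain $\Phi_s$ for the leader.

\paragraph{Generations}
We divide the list into an \emph{old} generation followed by a \emph{young} one. A candidate appended to an empty list forms a new old generation by itself. Every other appended candidate joins the young generation. The first candidate $u$ to join a generation is its \emph{founder}. We compute $\sk(\Phi_u)$ from its report by~\eqref{eq:report} and keep it as long as the generation exists, even if $u$ is removed.

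When the rules remove the last old member, say in step $t_1$, we discard the old generation. The young generation becomes old, and a new young generation starts, with no members and no founder. This is done before the new candidate of step $t_1$, if any, is appended. With the generation that has just become old we store $t_1$, $\sk(\Phi_{t_1})$, and the position $c_1$ of the leader at the start of step $t_1$. The leader is thus always old, and the two generations hold at most three sketches.

\paragraph{The leader's computation}
Suppose that $s$ becomes the leader in step $t_2$. Let $u$ be the founder of its generation. If $s=u$, we know $\Phi_s$. Otherwise $s$ joined a young generation, which became old in some step $t_1\le t_2$. We have
\[
c_1<u<s<t_1\le t_2,
\]
and both $c_1$ and $s$ were in the list at the start of step $t_1$. We plan to apply Lemma~\ref{lem:recover} with
\begin{equation}\label{eq:first}
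(u,v,t,p)=(u,\,s,\,t_1,\,p_1),\qquad p_1=s-c_1 .
\end{equation}
We know $\Phi_u$ and $\Phi_{t_1}$. We also need $\Phi_w$ for three positions $w\in[t_1,t_1+p_1]$, and we can compute these positions now. If $w\ge t_2$, we save $\sk(\Phi_w)$ at time $w$.

If $w<t_2$, then that time has passed. In this case $t_1<t_2$. Let $c_2$ be the leader at the start of step $t_2$. Then $c_2<s<t_1$, and both $c_2$ and $s$ were in the list at the start of that step. We obtain $\Phi_w$ from Lemma~\ref{lem:recover} with
\begin{equation}\label{eq:second}
(u,v,t,p)=(t_1,\,w,\,t_2,\,p_2),\qquad p_2=s-c_2 .
\end{equation}
Besides $\Phi_{t_1}$, this needs only sketches of text prefixes that end in $[t_2,t_2+p_2]$. None of these times has passed, so we can save all of them as they come.

By Lemma~\ref{lem:cover}, all the times at which we save a sketch are at most $s+L$. If $s$ is removed earlier, we drop its saved sketches. Otherwise, in step $s+L$ and before the rules are applied, we carry out the at most three applications~\eqref{eq:second} and then~\eqref{eq:first}. Finally we decode the error polynomial of $s$. We report $s$ if nothing fails and there are at most $k$ mismatches.

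\begin{lemma}\label{lem:sparse}
This procedure is a matcher for $P_L$ and uses $\Oh(k)$ words.
\end{lemma}
\begin{proof}
We store $\Oh(1)$ sketches and $\Oh(B)$ other words. Lemma~\ref{lem:recover} never returns a wrong sketch, so all reports are correct. Let $s$ be an occurrence of $P_L$ that is not a founder. Since $[u,t_1)\subseteq[c_1,t_1)$, Lemma~\ref{lem:cover} for $c_1$, $s$, and $t_1$ shows that~\eqref{eq:first} does not fail. Since $[t_1,t_2)\subseteq[c_2,t_2)$, the same lemma for $c_2$, $s$, and $t_2$ shows that~\eqref{eq:second} does not fail. So we obtain $\Phi_s$ for every occurrence $s$ of $P_L$, and we report it.
\end{proof}

\subsubsection{Complexity}\label{sec:complexity}
A matcher for $P_k$ just stores $P_k$ and the last $k$ text symbols. After $\lceil\log_B\frac mk\rceil$ stages we have a matcher for $P$. By Lemmas~\ref{lem:periodic} and~\ref{lem:sparse} each stage takes $\Oh(k)$ words, and the $\Oh(\log m)$-word seed is shared. The total is $\Oh(k\log m/\log k)$ words, and an arrival takes $\tO(k)$ time. We call this the \emph{basic algorithm}. To speed it up we use two known results.

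\begin{fact}[{\cite[Section~3]{CKP}}]\label{fct:small}
If a pattern has an $\Oh(k)$-period $p=\Oh(k)$, then its occurrences in a stream can be found in $\Oh(k)$ words and $\tO(\sqrt k)$ time per arrival. The mismatches of an occurrence can be listed in $\Oh(k)$ time.
\end{fact}

\begin{fact}[{\cite[Section~11]{CGKKP}}]\label{fct:apx}
There is a streaming algorithm with $\tO(\sqrt k)$ space and $\tO(1)$ time per arrival that, with probability $1-1/\poly(m)$, accepts the alignments at distance at most $k$ from a given pattern and rejects those at distance more than $2k$.
\end{fact}

If $k$ is at most polylogarithmic in $m$, the basic algorithm is fast enough. So we may assume that the algorithm of Fact~\ref{fct:apx} fits in $\Oh(k)$ words. If $m\le3k$, or if $P_{m-3k}$ has a $4k$-period in $[1,k]$, then $P$ has a $7k$-period in $[1,k]$ and Fact~\ref{fct:small} proves the theorem.

Otherwise let $P_{y_0}$ be the shortest prefix with no $4k$-period in $[1,k]$, so $y_0\le m-3k$. Fact~\ref{fct:small} gives a matcher for $P_{y_0}$, and we use the stages to get from $P_{y_0}$ to $P_{m-3k}$. For $j\ge y_0$, any two alignments within distance $2k$ of $P_j$ are more than $k$ apart. In each stage we run Fact~\ref{fct:apx} for $P_y$, and we evaluate~\eqref{eq:V} only when it accepts.

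Split the text into blocks of $k$ symbols. Within a block, each matcher reports at most once, and each stage evaluates~\eqref{eq:V} in at most one step. A stage also has at most $B+1$ leaders during the block, each causing $\Oh(1)$ sketch operations. We compute $\sk(\Phi_t)$ only at block boundaries and when it is needed, by applying Lemma~\ref{lem:sketch}(i) to the buffered block. A block therefore costs $\tO(kB)=\tO(k^{3/2})$ time in total.

We finish with the standard tail partitioning technique~\cite{CFPSS,CKP}. Each block is processed while the next one arrives, in $\tO(\sqrt k)$ time per arrival. An occurrence of $P_{m-3k}$ that ends at time $t$ is then found by time $t+2k$. During the following arrivals, up to time $t+3k$, we compare $T[t,t+3k)$ directly with the stored last $3k$ symbols of $P$, at $\Oh(1)$ symbols per arrival. Only $\Oh(1)$ occurrences are pending at a time, so this takes $\Oh(k)$ more words. Theorem~\ref{th:main} follows.

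\subsection{Proof of Theorem~\ref{th:bits}: counting bits}
We run the basic algorithm over $\F_q$ for a prime $q\in(2\sigma,4\sigma]$, with Rabin's fingerprints~\cite{Rabin} as sketches. Put $\beta=k\log\frac{\sigma m}{k}$, and note that $\sqrt k\log m=\Oh(\beta)$. Let $N$ be the number of polynomials with at most $K$ terms and exponents in our range, so $\log N=\Oh(\beta)$. Choose a random monic irreducible $g\in\F_q[x]$ whose degree $D\ge2$ is the smallest with $q^D\ge Nm^c$, for a large constant $c$. Define $\sk(V)=V\bmod g$. This takes $\Oh(\beta)$ bits.

There are at least $q^D/(2D)$ choices of $g$, and $\Oh(m/D)$ of them divide a fixed non-zero polynomial. Fix $V$. With probability $1-\Oh(m^{1-c})$, no polynomial $U\ne V$ with $|U|\le K$ has the same sketch, so we can decode by trying all $U$. Likewise, with high probability $1-x^{-p}$ is invertible modulo $g$ for all $p\le m$. Thus all four operations of Lemma~\ref{lem:sketch} are available.

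We store a polynomial with $\Oh(k)$ terms in $\Oh(\beta)$ bits, by writing its coefficients and the gaps between its exponents. No sorting is needed: the polynomials $S_v$ in Lemma~\ref{lem:recover} and $E$ in Section~\ref{sec:periodic} can be produced one coefficient at a time, by repeated scans of $\Delta$ and $V$. The remaining data of a stage take $\Oh(B\log m)=\Oh(\beta)$ bits. The seed of the digests takes $\Oh(\log^2m)=\Oh(\beta\log m/\log k)$ bits. The total is $\Oh(\beta\log m/\log k)$ bits. The second claim of the theorem follows from the $\Omega(\beta)$ lower bound recalled in the introduction.

\section{Space lower bound --- Proof of Theorem~\ref{th:lb}}\label{sec:lb}
In this section the alphabet is $\F_q$, and an algorithm with $R$ words has a state in $\F_q^R$. It also has free access to a random string $\omega$. The initial state is an arbitrary function of $P$ and $\omega$. The next state and the output are functions of the current state, the arriving symbol, and $\omega$. A \emph{template} is a text of length at most $2m$ in which some positions hold distinct variables.

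\begin{definition}\label{def:degree}
An algorithm has \emph{degree $d$} if for every pattern and every template there are polynomial maps $A_\omega$ of degree at most $d$, from the values of the variables to $\F_q^R$, with the following property. With probability at least $0.99$ over $\omega$ and uniformly random values $a$ of the variables, the state after reading the template is $A_\omega(a)$.
\end{definition}

\paragraph{An algorithm of degree 1}
Take the basic algorithm over $\F_q$ and replace each bit of a digest by the field element $\sum_{j:g(j)=0}X[j]r^j$. With high probability two such elements differ exactly when a mismatch is sampled, so comparisons remain correct. A digest now takes $\Oh(\log m)$ words. For $k\ge\log^2m$, a stage still takes $\Oh(k+B\log m)=\Oh(k)$ words.

Fix $\omega$ and consider the execution with ideal decoding, which coincides with the real one with high probability. It branches only on whether certain affine forms in the text symbols vanish: coefficients of polynomials and differences of digest entries. It examines $m^{\Oh(1)}$ forms, where the exponent does not depend on $c$. Follow the path on which a form vanishes only if it is identically zero in the variables. Random values leave this path with probability $m^{\Oh(1)}/q$. On the path, every word kept between arrivals is an affine function of the variables. So the algorithm has degree $1$, which proves the upper bound in Theorem~\ref{th:lb}.

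\paragraph{The hard distribution}
We build a text with $h$ nested partial occurrences of the pattern, each with its own $k$ random symbols. The algorithm will be unable to tell which of them can be completed, and will have to remember all $hk$ symbols.

Consider an algorithm of degree $d$ with $R\le k\log m$ words; for larger $R$ there is nothing to prove. Let $m$ be large and put
\[
J=\bigl\lceil10^4\,(k\log m+1)^{d+1}\log q\bigr\rceil,\qquad
h=1+\Bigl\lfloor\log_{J+1}\frac{m}{2k}\Bigr\rfloor .
\]
Since $2k\le J+1\le(k\log m)^{\Oh(1)}$, we have $h=\Omega(\log m/\log(k\log m))$. Also $h\le\log m$. We show that $R\ge hk/2$.

We define random strings $W_i$, and distributions $\D_i$ that depend on them. Let $W_0$ be empty, and let $\D_0$ always return the empty string. For $i=1,\dots,h$, draw $X_{i,1},\dots,X_{i,J}$ independently from $\D_{i-1}$ and set
\[
W_i=W_{i-1}X_{i,1}\cdots X_{i,J}.
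\]
A sample from $\D_i$ is a string $G_iY$, where $Y$ is a fresh sample from $\D_{i-1}$ and
\[
G_i=E_i\,W_{i-1}X_{i,1}\cdots X_{i,b_i-1}
\]
for fresh uniform $E_i\in\F_q^k$ and $b_i\in\{1,\dots,J\}$. By induction, $0^kW_i$ and all samples from $\D_i$ have length at most $k(J+1)^{i-1}\le m/2$.

The pattern is $0^kW_h$, padded with zeros to length $m$. The text is a sample $G_h\cdots G_1$ from $\D_h$, and from now on $E_i$ and $b_i$ refer to this sample. Let $M$ be the state after reading it. Let $\X$ be the array of all strings $X_{i,b}$, let $\X_{<i}$ be its rows below $i$, and put $Q=(\omega,\X,b_1,\dots,b_h)$. The vectors $E_1,\dots,E_h$ are independent of one another and of $Q$.

\begin{lemma}\label{lem:guess}
For every $i$, some function of $M$, $Q$, and $E_1,\dots,E_{i-1}$ equals $E_i$ with probability at least $0.6$.
\end{lemma}
\begin{proof}
View $G_h\cdots G_{i+1}$ as a template with variables $E_{i+1},\dots,E_h$, and let $A$ be the map given by Definition~\ref{def:degree}. It is determined by $\omega$, $\X$, and $b_{i+1},\dots,b_h$. It has at most $R(hk+1)^d$ coefficients, so its entropy $H(A)$ is at most $10^{-4}J$.

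Let $C=(\omega,\X_{<i},b_i,X_{i,1},\dots,X_{i,b_i-1})$. Since $b_i$ is independent of $(A,\omega,\X)$, the chain rule for mutual information gives
\[
I(A;X_{i,b_i}\mid C)=\frac1J\sum_{b=1}^J I(A;X_{i,b}\mid\omega,\X_{<i},X_{i,1},\dots,X_{i,b-1})\le\frac{H(A)}{J}\le10^{-4}.
\]
This is the usual step of round elimination~\cite{MNSW,SV}. Let $Y=G_{i-1}\cdots G_1$. Given $C$, both $X_{i,b_i}$ and $Y$ have distribution $\D_{i-1}$, and $Y$ is independent of $A$. The mutual information above is therefore the Kullback--Leibler divergence of $(A,C,X_{i,b_i})$ from $(A,C,Y)$. By Pinsker's inequality, these triples are at statistical distance at most $0.01$. Both are independent of $E_i,\dots,E_h$.

For fixed $A$, $C$, and a string $Z$, consider the following experiment. Draw $E_i,\dots,E_h$, start the algorithm in the state $A(E_{i+1},\dots,E_h)$, and feed it $G_iZ$. Note that $C$ and $E_i$ determine $G_i$. Let $\gamma(A,C,Z)$ be the largest probability with which a function of the final state equals $E_i$.

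First take $Z=X_{i,b_i}$. Then $G_iZ$ is a proper prefix of $P$ with the leading $0^k$ replaced by $E_i$. If we feed the algorithm the rest of $P$, the correct last answer reveals $E_i$. For fixed $Q$, this continuation is a fixed string, so we have guessed $E_i$ by a function of the state. With probability at least $0.99$, the starting state is the true state after $G_h\cdots G_{i+1}$. Hence $\mathbb E\,\gamma(A,C,X_{i,b_i})\ge\frac23-0.01$.

It follows that $\mathbb E\,\gamma(A,C,Y)\ge\frac23-0.02$. For $Z=Y$ the final state of the experiment equals $M$ with probability at least $0.99$. Moreover, $Q$ and $E_1,\dots,E_{i-1}$ determine $(A,C,Y)$, and so they determine an optimal guessing function. Applied to $M$, it returns $E_i$ with probability at least $\frac23-0.03>0.6$.
\end{proof}

By Lemma~\ref{lem:guess} and Fano's inequality, $I(M;E_i\mid Q,E_1,\dots,E_{i-1})\ge0.6\,k\log q-1\ge\frac12k\log q$. Summing over $i$, we get
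\[
R\log q\ \ge\ H(M)\ \ge\ I(M;E_1,\dots,E_h\mid Q)\ \ge\ \tfrac12hk\log q ,
\]
which completes the proof of Theorem~\ref{th:lb}.

\section{Conclusions}
We have shown that $\Oh(k\log m/\log k)$ words suffice for streaming $k$-\MEC. For $m^\varepsilon\le k\le m/2$ the space complexity of the problem is now known up to a constant factor. For $\log^2m\le k\le m/2$ it is known for algorithms of constant degree over a large alphabet.

Three questions remain open. The first is whether Theorem~\ref{th:lb} holds for all algorithms; the degree is used only to bound the entropy of the map $A$ in Lemma~\ref{lem:guess}. The second is whether $o(\log m)$ words suffice for constant $k$, where our bound equals that of~\cite{CKP}. The third is whether our space bound can be achieved when the pattern must also be read in a single pass.

\end{document}
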